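\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\Qbar{\overline{\QQ}}
\newcommand\OO{\mathcal{O}}
\newcommand\pp{\mathfrak{p}}

\title[Smooth quartics and the unit equation]{Smooth quartic curves, six pairs of bitangents, and the unit equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G30 (11D61, 14H50)}
\keywords{Shafarevich conjecture, effectivity, quartic curves, bitangents, unit equation}

\begin{document}

\begin{abstract}
We give a short proof of Javanpeykar's effective Shafarevich theorem for smooth plane quartics. It rests on an explicit equation for such a curve in which each parameter is a product of at most two solutions of a unit equation.
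\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

We reduce the computation of all smooth plane quartics over a ring of $S$-integers to the unit equation by an elementary argument with conics.

Let $K$ be a number field, $S$ a finite set of its finite places, and $\OO_{K,S}$ the ring of $S$-integers. By Faltings's theorem \cite{Faltings}, there are only finitely many smooth proper curves of a given genus $g\geq 2$ over $\OO_{K,S}$. His proof does not tell us how to find them. For plane quartics, Javanpeykar obtained the following effective statement \cite[Thm.~1.1]{Jav}.

\begin{theorem}\label{thm:main}
There is an algorithm which, given $K$ and $S$, returns a finite list containing exactly one member of each $\OO_{K,S}$-isomorphism class of smooth quartic hypersurfaces in $\PP^2_{\OO_{K,S}}$.
\end{theorem}

We reprove this theorem, together with its version for integral points on the stack of non-hyperelliptic curves of genus three (Theorem \ref{thm:stack}). The set $S$ is arbitrary, and need not contain the places above $2$.

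For hyperelliptic curves, and more generally for cyclic covers of $\PP^1$ of prime degree, effective results are due to von K\"anel \cite{Kanel} and de Jong--R\'emond \cite{dJR}. There the unit equation is satisfied by cross-ratios of branch points. For quartics, the only effective proof we know of is that of \cite{Jav}. It passes to the del Pezzo surface which is the double plane branched along the curve. It then uses Scholl's results \cite[Props.~3.6 and 3.7]{Scholl} on the scheme of exceptional curves in a family of such surfaces, and on contracting these curves over the base, to arrive at seven points in general position.

Our idea is to write the quartic as $B^2-AC$, with $A$, $B$, $C$ quadratic, and to look at the six line pairs in the family of conics $At^2+2Bt+C$. Three lines taken from different pairs cannot meet modulo a prime of good reduction, because $A$, $B$, $C$ would vanish at the common point and the quartic would be singular there. Taking three such lines as coordinate axes, one reads off the following normal form.

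\begin{theorem}\label{thm:normal}
Let $R$ be a principal ideal domain with $2\in R^\times$ whose fraction field $L$ is a number field. Put
\[U=\{u\in R^\times : 1-u\in R^\times\},\qquad W=\{uu' : u,u'\in U\cup\{1\}\}.\]
Let $F$ be a smooth quartic form over $R$ whose bitangents are all defined over $L$. Then, up to a substitution in $\GL_3(R)$ and a factor in $R^\times$,
\begin{equation}\label{eq:normal}
F=(\ell_1\ell_2+c\,\ell_3\ell_4-c'\ell_5\ell_6)^2-4c\,\ell_1\ell_2\ell_3\ell_4,\qquad \ell_i=x+a_iy+b_iz,
\end{equation}
where $c$, $c'$ and all the $a_i$ and $b_i$ belong to $W$.
\end{theorem}

The proof uses only the existence of two bitangents, Gauss's lemma and the Jacobian criterion. It replaces the whole passage through del Pezzo surfaces, their classification and their contraction in families. (We do not reprove the effective theorem on del Pezzo surfaces which serves as the intermediate step in \cite{Jav}.) The return from $L$ to $\OO_{K,S}$ is carried out in Section \ref{sec:final} with matrices and lattices, and does not need Borel's finiteness theorem.

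The geometry that we use is classical. The six pairs form a \emph{Steiner complex}, and an equation of the shape \eqref{eq:normal} is a \emph{Riemann model}; see \cite[Ch.~6]{Dol}, and \cite{Bruin, EJ} for arithmetic uses of the family of conics. Lercier, Lorenzo Garc\'ia and Ritzenthaler \cite{LLR} study the valuations of the coefficients of a Riemann model by means of theta constants, in order to detect hyperelliptic reduction; see also \cite{BDDLL} for reduction types in terms of Cayley octads. The overall plan of splitting over a fixed field, solving a unit equation and descending is that of \cite{Scholl, Jav}. Our contribution is Theorem \ref{thm:normal} and the shorter route to Theorem \ref{thm:main} that it provides.

\begin{con}
Unless stated otherwise, forms are homogeneous polynomials in $x,y,z$, and $V(F)\subset\PP^2$ is the zero scheme of $F$. A form over a ring $R$ is \emph{primitive} if its coefficients generate the unit ideal. A quartic form is \emph{smooth over $R$} if, over the algebraic closure of each residue field of $R$, it has no common zero in $\PP^2$ with its partial derivatives. A \emph{quartic curve over $R$} is a smooth proper $R$-scheme whose geometric fibres are connected non-hyperelliptic curves of genus three. We freely use the standard algorithms for class groups and for modules over rings of $S$-integers \cite{Cohen}, and for solving polynomial systems with finitely many solutions in $\Qbar$.
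\end{con}

\section{Bitangents and conics}\label{sec:geometry}

A line is a \emph{bitangent} of a smooth quartic form $F$ over a field if the restriction of $F$ to the line is a square over the algebraic closure. We take three standard facts for granted.

\begin{enumerate}
\item[(a)] A smooth quartic form over $\Qbar$ has exactly $28$ bitangents \cite[\S 6.1]{Dol}.
\item[(b)] A quartic curve over a field is canonically embedded as a smooth plane quartic. Isomorphisms between smooth plane quartics are linear, and the automorphism groups are finite \cite[\S IV.5]{Har}.
\item[(c)] There is a homogeneous integer polynomial $\Delta$ of degree $27$ in the coefficients of a quartic form such that $F$ is smooth over $R$ if and only if $\Delta(F)\in R^\times$. It satisfies $\Delta(F\circ M)=\det(M)^{36}\Delta(F)$ \cite{Dem}.
\end{enumerate}

By (b), a quartic curve over a principal ideal domain $R$ is also of the form $V(F)$ with $F$ smooth over $R$. Indeed, its module of differentials is free of rank three and commutes with base change, so it embeds the curve in $\PP^2_R$. By flatness, the image is cut out by a primitive equation of the generic fibre.

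The next two lemmas are well known, and we include their proofs.

\begin{lemma}\label{lem:distinct}
Let $\OO$ be a valuation ring of $\Qbar$ with $2\in\OO^\times$, and let $F$ be a smooth quartic form over $\OO$. Then distinct bitangents of $F$ have distinct reductions.
\end{lemma}

\begin{proof}
Suppose not. After a substitution in $\GL_3(\OO)$, there are bitangents $z=0$ and $z=\pi\mu(x,y)$, where $\mu$ is a primitive linear form and $\pi\neq0$ lies in the maximal ideal. All congruences will be modulo this ideal. Write $F(x,y,0)=q^2$ and $F(x,y,\pi\mu)=r^2$. By Gauss's lemma, $q$ and $r$ have coefficients in $\OO$. Choose the sign of $r$ so that $r\equiv q$. We have $q\not\equiv 0$, since a smooth quartic contains no line, so $r+q\equiv 2q$ is primitive. Now
\[(r+q)\cdot\frac{r-q}{\pi}=\frac{F(x,y,\pi\mu)-F(x,y,0)}{\pi}\equiv\mu\, F_z(x,y,0).\]
By Gauss's lemma again, $(r-q)/\pi$ has coefficients in $\OO$. Thus $q$ divides $\mu F_z(x,y,0)$ over the residue field. As $\deg q>\deg\mu$, the reductions of $q$ and $F_z(x,y,0)$ have a common zero on the line $z=0$. On this line $F=q^2$, $F_x=2qq_x$ and $F_y=2qq_y$. So that zero is a singular point of the reduction of $F$, a contradiction.
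\end{proof}

For quadratic forms $A$, $B$, $C$ we write
\[Q_t=At^2+2Bt+C,\qquad Q_\infty=A.\]
When $2$ is invertible, we let $\det Q_t$ be the determinant of the symmetric matrix of $Q_t$, and view it as a binary form of degree six on the projective $t$-line. For the following lemma, compare \cite[Lems.~3.1 and 3.3]{Hadan}.

\begin{lemma}\label{lem:conics}
Let $k$ be an algebraically closed field with $2\in k^\times$, and suppose that $F=B^2-AC$ is smooth over $k$.
\begin{enumerate}
\item For any three distinct values of $t\in\PP^1(k)$, the three forms $Q_t$ have no common zero. For any two distinct values, the two forms are linearly independent.
\item The sextic $\det Q_t$ has exactly six zeros in $\PP^1(k)$, all simple. At each of them, $Q_t$ is a product of two linear forms defining bitangents of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
A binary quadratic form with three zeros is zero. Hence a common zero of three of the $Q_t$ is a common zero of $A$, $B$, $C$, and so a singular point of $F$. Two linearly dependent $Q_t$ would have a common zero with any third, because two conics always meet. This proves (1).

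The substitutions $t\mapsto t+t_0$ and $t\mapsto 1/t$ replace $(A,B,C)$ by $(A,B+t_0A,Q_{t_0})$ and $(C,B,A)$, and preserve $B^2-AC$. To prove (2), it is therefore enough to examine a zero at $t=0$. So let $\det C=0$. The form $B$ does not vanish at any singular point of $C$, since $F$ would be singular there. As $B$ has a zero on every line, $C$ is not singular along a line. Hence $C$ has rank two, and in suitable coordinates $C=2xy$ and $B(0,0,1)\neq0$. Then
\[\det Q_t\equiv-2B(0,0,1)\,t \pmod{t^2},\]
so the zero is simple. Finally, $F=B^2-2xyA$ is a square on $x=0$ and on $y=0$.
\end{proof}

\section{The unit equation}\label{sec:unit}

As in \cite{Jav}, the one deep input is the following consequence of the theory of linear forms in logarithms; see \cite{GY}.

\begin{theorem}[Gy\H{o}ry, Gy\H{o}ry--Yu]\label{thm:units}
Let $T$ be a finite set of finite places of a number field $L$. If $u$ and $1-u$ lie in $\OO_{L,T}^\times$, then the Weil height of $u$ is at most a constant which is effectively computable from $L$ and $T$. In particular, these $u$ are finite in number and can be listed.
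\end{theorem}

We will apply it to the following ring.

\begin{lemma}\label{lem:field}
Given $K$ and $S$, one can compute a finite Galois extension $L/K$ and a finite set $T$ of finite places of $L$ with these properties.
\begin{enumerate}
\item If $V(F)\subset\PP^2_K$ is the generic fibre of a quartic curve over $\OO_{K,S}$, then all bitangents of $F$ are defined over $L$.
\item The ring $\OO_{L,T}$ is a principal ideal domain containing $\OO_{K,S}[1/2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (a), the field of definition of the bitangents is Galois of degree at most $28!$ over $K$. By (b), it depends only on the curve and not on its equation. Let $v\notin S$ be a finite place not above $2$, and choose an equation $F$ which is smooth over the local ring at $v$. An inertia group at $v$ permutes the bitangents without changing their reductions, so it fixes each of them by Lemma \ref{lem:distinct}. Thus the field is unramified at $v$.

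The extensions of $K$ of degree at most $28!$ which are unramified at all such $v$ have effectively bounded discriminant, and can be listed by the Hermite--Minkowski theorem \cite[\S B.2]{BG}. Let $L$ be their compositum. Let $T$ consist of the places above $2$ and $S$, together with a set of primes generating the class group of $L$.
\end{proof}

\section{A normal form for smooth quartics}\label{sec:normal}

We now prove Theorem \ref{thm:normal}. Throughout, we allow substitutions in $\GL_3(R)$ and multiplication of $F$ by units.

\begin{proof}[Proof of Theorem \ref{thm:normal}]
\emph{Step 1: we write $F=B^2-AC$ over $R$.} Take primitive linear forms over $R$ defining two distinct bitangents. By Lemma \ref{lem:distinct}, they are independent modulo every maximal ideal, so we may assume that they are $x$ and $y$. Then $F(0,0,1)$ is a unit. Otherwise some reduction of $F$ would pass through $(0:0:1)$ and be tangent there to both $x=0$ and $y=0$, and would thus be singular. Scale $F$ so that $F(0,0,1)=1$. Then
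\[F(0,y,z)=q(y,z)^2,\qquad F(x,0,z)=r(x,z)^2,\]
with $q$ and $r$ monic in $z$. Since $2\in R^\times$, comparing coefficients shows that $q$ and $r$ are defined over $R$. Put $B=q+r-z^2$. The form $B^2-F$ vanishes on $x=0$ and on $y=0$, so it equals $AC$ with $A=xy$ and $C$ a quadratic form over $R$.

\smallskip
\emph{Step 2: we find six line pairs over $R$.} We apply Lemma \ref{lem:conics} over $\Qbar$ and over the algebraic closure of each residue field of $R$. As $\det A=0$, one of the six zeros is $\infty$. Hence $\det Q_t\in R[t]$ has degree five, and stays separable of degree five modulo every maximal ideal.

Let $t\in\Qbar$ be a root and let $\sigma\in\Gal(\Qbar/L)$. The two lines of $Q_t$ are bitangents, so they are defined over $L$. Therefore $Q_{\sigma(t)}=\sigma(Q_t)$ is proportional to $Q_t$, and $\sigma(t)=t$ by Lemma \ref{lem:conics}(1). It follows that the five roots $t_1,\dots,t_5$ lie in $R$ and that their differences are units. Substitute $t_1+(t_2-t_1)t$ for $t$; this multiplies $B^2-AC$ by the unit $(t_2-t_1)^2$. The six zeros become
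\[\infty,\ 0,\ 1,\ \alpha,\ \beta,\ \gamma,\qquad\text{with }\alpha,\beta,\gamma\in U.\]
By Gauss's lemma, each of the six corresponding conics is a product of two linear forms over $R$. Lemma \ref{lem:conics}(1), applied modulo every maximal ideal, shows that
\begin{equation}\label{eq:det}
\text{three linear factors of three different conics have determinant in }R^\times.
\end{equation}

\smallskip
\emph{Step 3: we read off the coefficients.} By \eqref{eq:det}, we may choose new coordinates so that $x$, $y$, $z$ are factors of $Q_\alpha$, $Q_\beta$, $Q_\gamma$, respectively. Apply \eqref{eq:det} to two of $x,y,z$ and a factor of $Q_\infty$, $Q_0$ or $Q_1$. It shows that all three coefficients of that factor are units. Thus $Q_\infty$, $Q_0$, $Q_1$ are unit multiples of $\ell_1\ell_2$, $\ell_3\ell_4$, $\ell_5\ell_6$, where
\[\ell_i=x+a_iy+b_iz,\qquad a_i,b_i\in R^\times.\]
Rescale $y$ and $z$ so that $a_1=b_1=1$. If $\ell_i$ and $\ell_j$ come from different conics, then $\det(\ell_i,\ell_j,z)=a_j-a_i$ is a unit by \eqref{eq:det}, and so $a_i/a_j\in U$. Hence $a_3,\dots,a_6\in U$ and $a_2=(a_2/a_3)a_3\in W$. Using $y$ in place of $z$, we see likewise that all $b_i$ lie in $W$.

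Put $\kappa=Q_\infty(1,0,0)\in R^\times$. The quadratic polynomial $t\mapsto Q_t(1,0,0)$ has leading coefficient $\kappa$. It vanishes at $\beta$ and $\gamma$, because $y\mid Q_\beta$ and $z\mid Q_\gamma$. So it equals $\kappa(t-\beta)(t-\gamma)$, and
\[Q_\infty=\kappa\,\ell_1\ell_2,\qquad Q_0=\kappa c\,\ell_3\ell_4,\qquad Q_1=\kappa c'\ell_5\ell_6,\]
where $c=\beta\gamma$ and $c'=(1-\beta)(1-\gamma)$ lie in $W$. Finally, $A=Q_\infty$, $C=Q_0$ and $2B=Q_1-Q_\infty-Q_0$, so that
\[4F=(Q_\infty+Q_0-Q_1)^2-4Q_\infty Q_0.\]
Dividing by $\kappa^2$ gives \eqref{eq:normal}.
\end{proof}

\begin{remark}
The conics $Q_t$ are the images of the fibres of a conic bundle on the del Pezzo surface $w^2=F$; see \cite[Prop.~2.3]{EJ}. This is the link between the proof above and the one in \cite{Jav}.
\end{remark}

\section{The effective Shafarevich theorem for quartic curves}\label{sec:final}

It remains to descend from $L$ to $K$, and then to decide which of the resulting curves extend over $\OO_{K,S}$. It is convenient to let $\GL_3$ act on quartic forms, on the right, by the usual twisted action
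\[F*M=\det(M)^{-1}\,F\circ M.\]
For a scalar $\lambda$ we have
\begin{equation}\label{eq:action}
F*(\lambda M)=\lambda\,(F*M),\qquad \Delta(F*M)=\det(M)^9\Delta(F).
\end{equation}
Let $F$ and $G$ be smooth quartic forms over a number field $E$. By (b) and the first identity, the $E$-isomorphisms $V(G)\to V(F)$ correspond bijectively to the elements of
\[I_E(F,G)=\{M\in\GL_3(E): F*M=G\}.\]
We call $F$ and $G$ \emph{equivalent over $E$} if this set is not empty. The set can be computed, since by (b) its defining equations have only finitely many solutions in $\GL_3(\Qbar)$.

The first lemma is the standard computation of twists by Hilbert's Theorem 90; compare \cite{Lorenzo}.

\begin{lemma}\label{lem:descent}
Given a finite Galois extension $L/K$ and a smooth quartic form $G$ over $L$, one can compute a finite set of smooth quartic forms over $K$ with the following property. Every form over $K$ which is equivalent to $G$ over $L$ is equivalent over $K$ to a member of the set.
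\end{lemma}

\begin{proof}
Run through the finitely many families $(c_\sigma)_{\sigma\in\Gal(L/K)}$ with $c_\sigma\in I_L(G,\sigma G)$. For each family, solve the $K$-linear system
\[\sigma(N)=Nc_\sigma\qquad(\sigma\in\Gal(L/K))\]
in $3\times3$ matrices $N$ over $L$. If the determinant does not vanish identically on the space of solutions, choose an invertible solution $N$ and record $G*N^{-1}$. This form is defined over $K$, because
\[\sigma(G*N^{-1})=(G*c_\sigma)*(c_\sigma^{-1}N^{-1})=G*N^{-1}.\]

Now let $F$ be defined over $K$, with $F*M=G$ for some $M\in\GL_3(L)$. Then $c_\sigma=M^{-1}\sigma(M)$ is one of our families, and $M$ is an invertible solution of its system. If $N$ is the solution that we chose, then $MN^{-1}$ is Galois invariant and $F*(MN^{-1})=G*N^{-1}$.
\end{proof}

The second lemma is a variant of the familiar argument for the uniqueness of smooth models of a hypersurface; compare \cite{Benoist, ES}. It holds in every residue characteristic.

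\begin{lemma}\label{lem:integral}
Let $\OO$ be a discrete valuation ring with fraction field $K$, let $G$ be a smooth quartic form over $\OO$, and let $M\in\GL_3(K)$. If $G*M$ has coefficients in $\OO$, then $M$ has entries in $\OO$.
\end{lemma}

\begin{proof}
By the Smith normal form, we may assume that $M$ is diagonal, with entries of valuations $v_1\leq v_2\leq v_3$. The reduction of $G$ is not singular at $(1:0:0)$, so one of $x^4$, $x^3y$, $x^3z$ has a unit coefficient in $G$. The coefficient of the same monomial in $G*M$ has valuation at most
\[3v_1+v_3-(v_1+v_2+v_3)\leq v_1.\]
Hence $v_1\geq0$.
\end{proof}

From now on let $R=\OO_{K,S}$. Let $F$ be a quartic form over $R$ with $\delta=\Delta(F)\neq0$. Call an $R$-lattice $\Lambda\subset K^3$ of rank three \emph{good for $F$} if, for every maximal ideal $\pp$, we can write $\Lambda_\pp=M_\pp R_\pp^3$ with $F*M_\pp$ smooth over the localization $R_\pp$. This condition does not depend on the choice of the basis $M_\pp$. Let $X_\Lambda$ be the closure of $V(F)_K$ in the bundle $\PP(\Lambda)$ of lines in $\Lambda$.

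\begin{lemma}\label{lem:models}
With this notation, the following hold.
\begin{enumerate}
\item There is at most one good lattice. One can decide whether it exists, and compute it if it does.
\item If $\Lambda$ is good, then $X_\Lambda$ is a quartic curve over $R$. Conversely, every quartic curve over $R$ with generic fibre $V(F)_K$ is isomorphic to $X_\Lambda$ for a good lattice $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $F*M_\pp$ is smooth over $R_\pp$. If $F*M'_\pp$ is smooth as well, then Lemma \ref{lem:integral} shows that $M_\pp^{-1}M'_\pp$ and its inverse are integral. This gives uniqueness. The same lemma shows that $M_\pp^{-1}$ is integral, and its determinant divides $\delta$ by \eqref{eq:action}. Therefore
\begin{equation}\label{eq:between}
R_\pp^3\subset M_\pp R_\pp^3\subset\delta^{-1}R_\pp^3.
\end{equation}
So it suffices to test the finitely many lattices between $R^3$ and $\delta^{-1}R^3$, at the finitely many primes dividing $\delta$. This proves (1).

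If $\Lambda$ is good, then $X_\Lambda$ becomes $V(F*M_\pp)$ over each $R_\pp$, so it is a quartic curve. Conversely, let $X$ be a quartic curve with generic fibre $V(F)_K$. Over the principal ideal domain $R_\pp$ it is defined by a smooth form. That form equals $F*M_\pp$, where $M_\pp\in\GL_3(K)$ induces the identification of generic fibres. By \eqref{eq:between}, we have $M_\pp R_\pp^3=R_\pp^3$ for almost all $\pp$. Hence the $M_\pp R_\pp^3$ are the localizations of a lattice $\Lambda$, which is good. The identification of the generic fibres of $X$ and $X_\Lambda$ extends to an isomorphism over every $R_\pp$, and therefore over $R$.
\end{proof}

The quartic curves over $\OO_{K,S}$ are the $\OO_{K,S}$-points of the stack of non-hyperelliptic curves of genus three. So the next theorem recovers \cite[Thm.~5.1 and Cor.~5.3]{Jav}.

\begin{theorem}\label{thm:stack}
Given $K$ and $S$, one can compute a finite list containing exactly one member of each isomorphism class of quartic curves over $\OO_{K,S}$. The generic fibres of its members are pairwise non-isomorphic over $K$.
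\end{theorem}

\begin{proof}
Compute $L$ and $T$ as in Lemma \ref{lem:field}. By Theorem \ref{thm:units}, we can compute the finite sets $U$ and $W$ attached to the ring $\OO_{L,T}$. List the forms \eqref{eq:normal} with parameters in $W$ and non-zero discriminant.

Let $X$ be a quartic curve over $\OO_{K,S}$ with generic fibre $V(F)$. Over the principal ideal domain $\OO_{L,T}$ it is defined by a smooth form, whose bitangents are defined over $L$. By Theorem \ref{thm:normal}, the form $F$ is equivalent over $L$ to a form in our list. Applying Lemma \ref{lem:descent} to each member, we obtain a finite list of smooth forms over $K$ which represents the generic fibre of every such $X$. Keep one form in each equivalence class over $K$, and clear denominators. Finally, discard the forms which have no good lattice, and output $X_\Lambda$ for each of the others. By Lemma \ref{lem:models}, this is the required list.
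\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We must select the hypersurfaces in $\PP^2_R$ from the curves $X_\Lambda$ of Theorem \ref{thm:stack}. If $X_\Lambda\cong V(G)$ with $G$ smooth over $R$, then $G=F*M$ for some $M\in\GL_3(K)$. The lattice $MR^3$ is then good, so $\Lambda=MR^3$ is free. Conversely, if $\Lambda=MR^3$, then $F*M$ is smooth over $R$ and defines $X_\Lambda$. We therefore keep the curves for which the Steinitz class of $\Lambda$ is trivial, compute a basis $M$ of $\Lambda$ \cite[Ch.~1]{Cohen}, and output $V(F*M)$.

One may also allow hypersurfaces in $\PP^2_R$ which have a quartic equation only locally on the base. The local equations are then scalar multiples of a single form $F*M$. By \eqref{eq:action}, the condition becomes $\Lambda=\mathfrak a MR^3$ for some fractional ideal $\mathfrak a$ and some $M\in\GL_3(K)$. This says that the Steinitz class of $\Lambda$ is a cube, which is again decidable. In that case we compute $\mathfrak a$ and a basis of $\mathfrak a^{-1}\Lambda$, and this basis identifies $\PP(\Lambda)$ with $\PP^2_R$.
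\end{proof}

\begin{remark}
The unit equation cannot be avoided, since Theorem \ref{thm:main} in turn solves it. Enlarge $S$ so that $2\in R^\times$. If $u$ and $1-u$ are units, then $y^4-xz(x-z)(x-uz)$ is smooth over $R$. Moreover, $u$ is a cross-ratio of the four branch points of the quotient of this curve by one of its finitely many geometric automorphisms of order four.
\end{remark}

\end{document}
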